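\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\hf}{\omega_{\mathrm{hf}}}
\newcommand{\eig}{\omega_{\mathrm{eig}}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\um}{\underline{\mu}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Stabilization of Large-Scale Systems of Linear Hyperbolic PDEs by Controllers of Fixed Size: Exact Validity of Continuum Approximation and the Optimal Number of Actuators}
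\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that systems of $n+m$ linear hyperbolic partial differential equations (PDEs) with bounded mean-field couplings can be stabilized, at any decay rate $\omega$, by a finite-dimensional boundary output feedback whose numbers of inputs, outputs, and states depend neither on $n$ nor on $m$. The overshoot is independent of $n$ and $m$ too. The number of inputs needed in the worst case has exact order $e^{2\omega\bar\tau}$, where $\bar\tau$ is the round-trip time of the slowest waves, and the lower bound holds even for open-loop controls. No ordering or separation of the speeds is assumed, and no continuum limit has to be given. The proof rests on a necessary and sufficient condition under which a design made for a continuum of PDEs is valid for the finite systems that approximate it. The worst-case limit of their growth rates is the larger of two numbers: the spectral abscissa of the continuum and a high-frequency abscissa generated by the boundary reflections. We also characterize the actuators and sensors that admit a valid finite-dimensional design, and we show that one input and one output generically give every decay rate if the actuated boundary does not reflect. In an example, the continuum decays arbitrarily fast while all its sufficiently fine samplings grow arbitrarily fast.
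\end{abstract}

\section{Introduction}

\subsection{Motivation}

\IEEEPARstart{N}{etworks} that carry traffic, blood, or water are modeled by many coupled transport equations, $n$ of them convecting in one direction and $m$ in the other \cite{BasCor}. Backstepping stabilizes such systems \cite{DiM13,Hu16}, but the controller grows with the plant. Humaloja and Bekiaris-Liberis \cite{HB1} proposed to design the controller once, for a continuum of equations, and to sample it. They proved that this works for backstepping when $m=1$ and $n$ is large. They closed with two goals: a complexity of order $\mathcal O(1)$ in the size of the plant, and a reduced number of measurements.

Two questions underlie this program. When exactly can a design made on a continuum be trusted? And can the whole controller, including its inputs, its measurements, and its state, have a size that is independent of both $n$ and $m$? We answer both.

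\subsection{Literature}

Backstepping for a continuum of hyperbolic PDEs is due to Alleaume and Krstic \cite{AllKrs}. The approach of \cite{HB1} was extended to fixed $m>1$ in \cite{HB2}, to output feedback with a continuum PDE observer in \cite{HB3}, and to large $n$ and $m$ in \cite{HB4}. These works give sufficient conditions for particular designs. All of them use $m$ independent inputs, together with distributed measurements or an infinite-dimensional observer. The most general one, \cite{HB4}, requires ordered leftward speeds and square integrability of the coupling kernel divided by the speed differences. Underactuated systems of fixed size are stabilized in \cite{Braun} by infinite-dimensional dynamic state feedback, under a Hautus condition and stability of the principal part. For networks of ordinary differential equations (ODEs), design on a limit object is the subject of graphon control \cite{GaoCaines}. There the generators converge in operator norm, whereas a change of transport speed is an unbounded perturbation.

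Several classical ideas enter our proofs. Maximizing a spectral radius over phases is the Hale--Silkowski criterion for difference equations \cite[Sect.~9.6]{Hale}. Its extension to distributed delays in \cite{Chitour} is the closest antecedent of our criterion; it concerns finitely many unknowns and perturbations of the delays. That couplings between different speeds are negligible at high frequency is known for systems of fixed size \cite{Neves}. We need this uniformly as the number of speeds grows and their gaps close. We also use the Fattorini--Hautus test and its link with geometric multiplicities \cite{Fattorini,Badra}, finite-dimensional design by rational approximation \cite{Logemann}, and a compactness argument modeled on that for graphons \cite{Lovasz}.

\subsection{Contributions}

The main result is Theorem~\ref{thm:main}. For each decay rate $\omega$, a finite list of ODE controllers, each with at most $c_1e^{2\omega\bar\tau}$ inputs and outputs, stabilizes all plants of all sizes that obey given bounds, with a common overshoot. Conversely, a number of inputs of this order is necessary, whatever the control law.

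The proof has three steps, and the first two are of independent interest. In the first (Theorem~\ref{thm:crit}), we compute the worst-case limit of the growth rates of finite systems that converge to a continuum. This gives the exact condition for validity of continuum-based design. It allows speeds that cross or coincide, and it covers backstepping laws as well as static and dynamic boundary feedback. In the second (Theorem~\ref{thm:design}), we give necessary and sufficient conditions for prescribed actuators and sensors to admit a valid ODE controller. As a consequence, the $m$ inputs of backstepping can generically be replaced by one when the actuated boundary does not reflect (Theorem~\ref{thm:siso}). In the third, we show that every sequence of bounded plants has a continuum limit along a subsequence, and we count the inputs that such a limit needs.

\subsection{Organization}

Section~\ref{sec:sys} introduces the systems. Section~\ref{sec:crit} proves the validity criterion, Section~\ref{sec:design} constructs the ODE controllers, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:ex} gives the example and Section~\ref{sec:conc} discusses limitations. The Appendix contains two technical propositions.

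\subsection{Notation}

Norms of vectors and operator norms are written $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $\rho$ is the spectral radius. A prime denotes $\partial_x$ and $\rightharpoonup$ denotes weak convergence. All system data are real, and spaces are complexified for spectral arguments. The constant $c$ may change from line to line. A set is residual if it contains a countable intersection of open dense sets.

\section{Large-Scale Systems of Linear Hyperbolic PDEs and Their Continuum Counterparts}\label{sec:sys}

An $n+m$ plant has state $z=(u,v)$, with values in $\R^n\times\R^m$, and dynamics
\begin{subequations}\label{eq:plant}
\begin{gather}
z_t(t,x)+\Lambda(x)z_x(t,x)=\Sigma(x)z(t,x),\qquad x\in[0,1],\\
u(t,0)=Qv(t,0),\qquad v(t,1)=Ru(t,1)+BU(t),
\end{gather}
\end{subequations}
where $\Lambda=\diag(\lambda_1,\dots,\lambda_n,-\mu_1,\dots,-\mu_m)$ and $\lambda_i,\mu_j>0$. The input is $U(t)\in\R^p$ and the measurement is $Cu(t,1)\in\R^q$. An \emph{ODE controller} has the form
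\begin{equation}\label{eq:ctrl}
\dot\zeta=A_c\zeta+B_cCu(t,1),\qquad U=C_c\zeta+D_cCu(t,1),\qquad \zeta\in\R^d .
\end{equation}
As in \cite{HB1,HB4}, the Euclidean inner products of $\R^n$ and $\R^m$ are divided by $n$ and $m$. In those papers the couplings have mean-field scaling, e.g., $Q=(q_{ij}/m)$. Then $\|Q\|_2^2=\frac1{nm}\sum q_{ij}^2$, so bounded coefficients give Hilbert--Schmidt norms that are bounded independently of $n$ and $m$.

We treat finite and continuum systems together. Let $Y=Y_+\sqcup Y_-$ be a countably generated finite measure space, and set
\[
\cH_\pm=L^2(Y_\pm),\quad \cH=\cH_+\oplus\cH_-,\quad E=L^2([0,1];\cH),\quad X=E\times\CC^d .
\]
Let $\Lambda(x)$ be multiplication by a signed speed $\lambda(x,y)$, and let $\Sigma(x)$ have integral kernel $\sigma(x,y,\eta)$. With $u$ valued in $\cH_+$ and $v$ in $\cH_-$, \eqref{eq:plant} defines an \emph{ensemble plant}. Write $z^\inn=(u(0),v(1))$ and $z^\out=(u(1),v(0))$. A \emph{system} $\cS$ is a closed loop with state $w=(z,\zeta)\in X$ of the form
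\begin{subequations}\label{eq:sys}
\begin{align}
\dot w&=\cA w:=(-\Lambda z'+\Sigma z,\,0)+Fw+Gz^\out,\\
z^\inn&=Kz^\out+Jw. \label{eq:bc}
\end{align}
\end{subequations}

\begin{assumption}\label{ass}
The speed $\lambda$ is measurable, with $0<\ul\le\lambda\le\bar\lambda$ on $[0,1]\times Y_+$ and $0<\um\le-\lambda\le\bar\lambda$ on $[0,1]\times Y_-$. Moreover, $\sigma\in C([0,1];L^2(Y^2))$, the operator $K$ is Hilbert--Schmidt on $\cH$, and $F:X\to X$, $G:\cH\to X$, $J:X\to\cH$ are compact.
\end{assumption}

The loop \eqref{eq:plant}, \eqref{eq:ctrl} is of this form, with $F,G,J$ of finite rank and
\begin{equation}\label{eq:K}
K=\begin{bmatrix}0&Q\\R+BD_cC&0\end{bmatrix}.
\end{equation}
A backstepping law with square integrable gains is represented by $J$.

The operator $\cA$ is defined on $\mathcal D=H^1([0,1];\cH)\times\CC^d$. Its restriction $A$ to the states that satisfy \eqref{eq:bc} generates a semigroup (Proposition~\ref{prop:wp}). We denote by $\eig(\cS)\in[-\infty,\infty)$ the supremum of the real parts of the eigenvalues of $A$. We also use the cutoff $\chi(x,y)$, equal to $1-x$ on $Y_+$ and to $x$ on $Y_-$. For $g\in\cH$ it gives $(\chi g)^\inn=g$ and $(\chi g)^\out=0$.

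Consider partitions of $Y_+$ and $Y_-$ into $n$ and $m$ cells of positive measure. Let $\Pi$ be the orthogonal projection onto the step functions, extended to $X$ pointwise in $x$ and by the identity on $\CC^d$. We call $\cS$ \emph{finite} if, for some such partitions, $\lambda(x,\cdot)$ is a step function and $S=\Pi S\Pi$ for $S=\Sigma(x),K,F,G,J$. On $\ran\Pi$, a finite system is isometric to a closed-loop $n+m$ system. Every $n+m$ system can be represented in this way, with any choice of the measures of the cells. On $\ker\Pi$ there is only transport with zero inflow, which vanishes in finite time.

We write $\cS_k\to\cS$ if the systems satisfy Assumption~\ref{ass} on the same space $X$, with common speed bounds, and
\begin{equation}\label{eq:conv}
\|\lambda_k-\lambda\|_{L^1}+\max_x\|\Sigma_k(x)-\Sigma(x)\|+\|K_k-K\|+\|F_k-F\|+\|G_k-G\|+\|J_k-J\|\to0 .
\end{equation}
Sampling continuous parameters and gains on a grid, as in \cite{HB1}, gives \eqref{eq:conv}. Every system is a limit of finite ones: average the speeds and compress the operators over an increasing, generating sequence of partitions. Note that \eqref{eq:conv} implies $\Lambda_k^{\pm1}\to\Lambda^{\pm1}$ strongly on $E$.

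\section{Exact Condition for Stabilization via Continuum Approximation}\label{sec:crit}

\subsection{Statement of the Criterion}

Let $\Sigma^\res(x)$ have the kernel $\sigma^\res$ that equals $\sigma(x,y,\eta)$ where $\lambda(x,y)=\lambda(x,\eta)$ and zero elsewhere. For real $h\in L^\infty([0,1]\times Y)$ and $s\in\CC$, consider
\begin{equation}\label{eq:hf}
\Lambda z'+(s+\ii h)z=\Sigma^\res z .
\end{equation}
This equation does not couple $\cH_+$ with $\cH_-$. It therefore defines a block diagonal operator $T_h(s):z^\inn\mapsto z^\out$, which is entire in $s$. Define the \emph{high-frequency loop gain}
\begin{equation}\label{eq:rho}
\varrho(\omega)=\sup_h\rho\big(KT_h(\omega)\big),\qquad\omega\in\R .
\end{equation}
By Lemma~\ref{lem:rho}, either $\varrho\equiv0$, and we set $\hf=-\infty$, or $\varrho$ is strictly decreasing and equals one at a unique point $\hf$. Put
\[
\omega^*(\cS)=\max\{\eig(\cS),\hf\}.
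\]
If $\Sigma^\res=0$, then $T_h(s)$ is multiplication by $e^{-s\tau-\ii\theta}$, where $\tau(y)=\int_0^1|\lambda(x,y)|^{-1}dx$ is the travel time and $\theta=\int_0^1h|\lambda|^{-1}dx$ is an arbitrary phase.

\begin{theorem}\label{thm:crit}
Let $\cS$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] If $\cS_k\to\cS$ and $\alpha>\omega^*(\cS)$, there are $M$ and $k_0$ such that $\|e^{tA_k}\|\le Me^{\alpha t}$ for all $t\ge0$ and $k\ge k_0$.
\item[(b)] There are finite systems $\cS_k\to\cS$, with speed bounds $\ul/2,\um/2,2\bar\lambda$, such that $\eig(\cS_k)\to\omega^*(\cS)$.
\item[(c)] If $\Sigma^\res=0$, then $\eig(\cS_k)\to\omega^*(\cS)$ for every sequence of finite systems $\cS_k\to\cS$ such that $\Pi_k\to I$ strongly and the travel times of the cells of each $\cS_k$ are rationally independent.
\end{enumerate}
In particular, every sequence of finite systems that converges to $\cS$ is eventually exponentially stable, with constants independent of $k$, if and only if $\cS$ is exponentially stable and $\varrho(0)<1$.
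\end{theorem}

\begin{remark}
If the reflection at $x=1$ is absent or canceled, then $(KT_h)^2=0$ and $\varrho\equiv0$. This explains why the state feedback designs of \cite{HB1,HB2,HB4} transfer to large finite systems. Section~\ref{sec:ex} shows that the transfer can fail otherwise.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:crit}}

We first study $\varrho$. We then describe approximate eigenvectors of $A_k$ at bounded and at high frequencies, and finally we produce true eigenvalues.

\begin{lemma}\label{lem:rho}
Let $L\ge\max_x\|\Sigma(x)\|_2$.
\begin{enumerate}
\item[(i)] Solutions of \eqref{eq:hf} satisfy $\max_x\|z(x)\|\le c\|z^\inn\|$, uniformly in $h$ and for $\re s$ in bounded sets. For $\omega\ge0$, the blocks of $T_h(-\omega)$ have norms at most $e^{(L+\omega)/\ul}$ and $e^{(L+\omega)/\um}$, and $\|T_h(\omega)\|\le ce^{-\omega/\bar\lambda}$.
\item[(ii)] Either $\varrho\equiv0$, or $\ln\varrho$ is a continuous, strictly decreasing bijection of $\R$.
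\item[(iii)] If $\varrho(\omega)<1$, then $\sup_h\|(I-KT_h(\omega))^{-1}\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) The term $\ii h$ drops out of the identity
\[
\tfrac12(\|u\|^2)'=-\re s\,\langle\Lambda^{-1}u,u\rangle+\re\langle\Lambda^{-1}\Sigma^\res u,u\rangle,
\]
and $\|\Sigma^\res(x)\|\le\|\Sigma(x)\|_2\le L$. Apply Gronwall's inequality, and treat $v$ in the same way starting from $x=1$.

(ii) By Vesentini's theorem, the logarithm of the spectral radius of a holomorphic operator function is subharmonic \cite[Sect.~6.4]{Ransford}. By (i), $\ln\rho(KT_h(s))$ is bounded above on vertical strips. Since $T_h(\omega+\ii\xi)=T_{h+\xi}(\omega)$, the three-lines theorem shows that $\ln\varrho$ is convex. So it is identically $-\infty$ or everywhere finite. In the second case it tends to $-\infty$ as $\omega\to+\infty$ by (i), and convexity gives the claim.

(iii) Let $N=KT_h(\omega)$ have eigenvalues $\nu_j$. Carleman's inequality \cite[Sect.~XI.6]{DS} reads
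\[
\|(I-N)^{-1}\|\prod_j|(1-\nu_j)e^{\nu_j}|\le e^{(1+\|N\|_2^2)/2}.
\]
Since $|\nu_j|\le\varrho(\omega)$ and $\sum|\nu_j|^2\le\|N\|_2^2$, the product is at least $\exp\big(-\|N\|_2^2/(2-2\varrho(\omega))\big)$. Finally, $\|N\|_2\le c\|K\|_2$ by (i).
\end{IEEEproof}

From now on $\cS_k\to\cS$, and $\phi_k(x,y)=\int_0^x\lambda_k(x_1,y)^{-1}dx_1$. Suppose that $w\in\mathcal D$ and $(s+\ii\xi-\cA_k)w=f$, where $\xi\in\R$ and $s$ lies in a bounded set. In the equation for $a=e^{\ii\xi\phi_k}z$ the term $\ii\xi$ cancels, so $\|a'\|\le c(\|w\|+\|z^\out\|+\|f\|)$. The trace inequality $\|z^\out\|=\|a^\out\|\le\epsilon\|a'\|+c_\epsilon\|a\|$ then gives
\begin{equation}\label{eq:apriori}
\|a\|_{H^1}+\max_x\|z(x)\|\le c(\|w\|+\|f\|),
\end{equation}
with $c$ independent of $k$ and $\xi$.

\begin{lemma}\label{lem:low}
Let $s_k\to s$, let $w_k\in D(A_k)$ be bounded, and let $(s_k-A_k)w_k\to f$. Then a subsequence of $w_k$ converges in $X$ to some $w\in D(A)$ with $(s-A)w=f$. Moreover, $s-A$ is Fredholm of index zero for every $s\in\CC$, and the spectrum of $A$ consists of isolated eigenvalues of finite algebraic multiplicity.
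\end{lemma}

\begin{IEEEproof}
By \eqref{eq:apriori} with $\xi=0$, a subsequence converges weakly in $\mathcal D$ to some $w$. Thus $z_k(x)\rightharpoonup z(x)$ for each $x$. Compactness of $\Sigma(x)$ and dominated convergence give $\Sigma_kz_k\to\Sigma z$ in $E$. The terms with $K_k,F_k,G_k,J_k$ converge in norm by compactness as well. Hence $z_k^\inn$ and $\Lambda_kz_k'+s_kz_k$ converge in norm, necessarily to their weak limits $z^\inn$ and $\Lambda z'+sz$. It follows that $w\in D(A)$ and $(s-A)w=f$. Also,
\[
\Lambda_k(z_k-z)'+s_k(z_k-z)\to0,\qquad (z_k-z)^\inn\to0,
\]
and integration in $x$ gives $z_k\to z$.

For the constant sequence $\cS_k=\cS$, this property says that $s-A$ has finite-dimensional kernel and closed range. So $s-A$ is semi-Fredholm on the connected set $\CC$, and it is invertible for large real $s$. The remaining claims follow from \cite[Sect.~IV.5.6]{Kato}.
\end{IEEEproof}

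The next lemma is the key estimate. It requires no relation between the frequency $\xi_k$ and the speed of the convergence in \eqref{eq:conv}.

\begin{lemma}\label{lem:high}
Let $s_k\to s$, let $\xi_k\in\R$ with $|\xi_k|\to\infty$, and put $h_k=\xi_k\lambda/\lambda_k$. Suppose that $w_k\in\mathcal D$ and $f_k=(s_k+\ii\xi_k-\cA_k)w_k$ are bounded in $X$.
\begin{enumerate}
\item[(i)] The traces $z_k^\out$ are bounded, $\zeta_k\to0$, and $z_k\rightharpoonup0$.
\item[(ii)] If $f_k\to0$ and $z_k^\inn\to g$, then $\max_x\|z_k(x)-\hat z_k(x)\|\to0$, where $\hat z_k$ solves \eqref{eq:hf} with $h=h_k$ and $\hat z_k^\inn=g$.
\item[(iii)] If $f_k\to0$, $w_k\in D(A_k)$, and $\|w_k\|=1$, then there is $g\ne0$ such that $(I-KT_{h_k}(s))g\to0$ along a subsequence.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) The traces are bounded by \eqref{eq:apriori}. The equation then shows that $\xi_k\zeta_k$ and $\ii\xi_k\Lambda_k^{-1}z_k+z_k'$ are bounded. Testing against smooth, compactly supported functions of $x$ gives $\Lambda_k^{-1}z_k\rightharpoonup0$. Since $\Lambda_k\to\Lambda$ strongly, $z_k\rightharpoonup0$.

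(ii) It suffices to prove the claim along a subsequence of any given subsequence. So we may assume that $\lambda_k\to\lambda$ almost everywhere and that $G_kz_k^\out$ converges. By (i), $F_kw_k\to0$. Thus $a_k=e^{\ii\xi_k\phi_k}z_k$, which is bounded in $H^1$, satisfies
\begin{equation}\label{eq:a}
a_k'=\Lambda_k^{-1}\big[-sa_k+e^{\ii\xi_k\phi_k}(\Sigma z_k+b_k)\big],
\end{equation}
where $b_k$ converges in $E$ to some $b$. By \eqref{eq:apriori}, $|(\Sigma z_k)(x,y)|\le c\|\sigma(x,y,\cdot)\|_{L^2}$. Integrating \eqref{eq:a} for fixed $y$ gives
\[
\max_x|a_k(x,y)|\le c\big(|z_k^\inn(y)|+\|\sigma(\cdot,y,\cdot)\|_{L^2}+\|b_k(\cdot,y)\|_{L^2}\big).
\]
Hence the bracket in \eqref{eq:a} is dominated pointwise by a sequence that converges in $E$. Replacing $\Lambda_k^{-1}$ by $\Lambda^{-1}$, and then $b_k$ by $b$, therefore changes the right-hand side by $o(1)$ in $E$.

We use the following scalar fact. Let $\psi_k$ be real Lipschitz functions with $\psi_k'\to\psi'$ in $L^1(0,1)$, and let $\varphi\in L^1(0,1)$ vanish where $\psi'=0$. Then
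\begin{equation}\label{eq:RL}
\max_x\Big|\int_0^x\varphi\,e^{\ii\xi_k\psi_k}dx_1\Big|\to0 .
\end{equation}
For $\varphi=\varphi_1\psi'$ with $\varphi_1\in C^1$, replace $\psi'$ by $\psi_k'$ and integrate by parts. The general case follows because $C^1$ is dense in $L^1(|\psi'|dx)$.

Apply \eqref{eq:RL} with $\psi_k=\phi_k(\cdot,y)$. By dominated convergence in $y$, we get $\int_0^x\Lambda^{-1}e^{\ii\xi_k\phi_k}b\to0$ in $\cH$, uniformly in $x$. Next, let $N_k(x)$ be the operator with kernel
\[
\int_0^x\frac{(\sigma-\sigma^\res)(x_1,y,\eta)}{\lambda(x_1,y)}\,e^{\ii\xi_k(\phi_k(x_1,y)-\phi_k(x_1,\eta))}dx_1 .
\]
The amplitude vanishes where $1/\lambda(x_1,y)-1/\lambda(x_1,\eta)=0$. So \eqref{eq:RL} applies for almost every $(y,\eta)$, and dominated convergence gives $\max_x\|N_k(x)\|_2\to0$. Consequently,
\[
\int_0^xN_k'a_k=N_k(x)a_k(x)-\int_0^xN_ka_k'\to0
\]
uniformly in $x$. The integrated form of \eqref{eq:a} thus reduces to
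\[
a_k(x)=a_k(0)+\int_0^x\Lambda^{-1}\big(-s+e^{\ii\xi_k\phi_k}\Sigma^\res e^{-\ii\xi_k\phi_k}\big)a_k\,dx_1+o(1),
\]
uniformly in $x$. The function $e^{\ii\xi_k\phi_k}\hat z_k$ satisfies the same equation without the error term. Gronwall's inequality, started at $x=0$ on $\cH_+$ and at $x=1$ on $\cH_-$, proves (ii).

(iii) By (i) and \eqref{eq:bc}, $z_k^\inn=Kz_k^\out+o(1)$, so $z_k^\inn\to g$ along a subsequence. By (ii), $z_k^\out=T_{h_k}(s)g+o(1)$. If $g$ were zero, (i) and (ii) would give $w_k\to0$.
\end{IEEEproof}

\begin{lemma}\label{lem:pers}
We have $\liminf_k\eig(\cS_k)\ge\re s_0$ in each of the following cases.
\begin{enumerate}
\item[(i)] The point $s_0$ is an eigenvalue of $A$.
\item[(ii)] For some $h$, the operator $I-KT_h(s_0)$ is not invertible, and there are $\xi_k\to\infty$ such that $T_{h_k}(s)\to T_h(s)$ strongly for every $s$, where $h_k=\xi_k\lambda/\lambda_k$.
\end{enumerate}
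\end{lemma}

\begin{IEEEproof}
In case (i) put $N(s)=s-A$ and $\xi_k=0$. In case (ii) put $N(s)=I-KT_h(s)$. By Lemma~\ref{lem:low} or the analytic Fredholm theorem, $N(s)$ has index zero and is invertible off a discrete set. Suppose that the claim fails. Then, along a subsequence, the resolvents $(s+\ii\xi_k-A_k)^{-1}$ exist on a fixed closed disc centered at $s_0$. We choose its radius so that $N(s)$ is invertible on the boundary circle.

The resolvents are bounded on this circle uniformly in $k$. Otherwise, Lemma~\ref{lem:low} or Lemma~\ref{lem:high}(iii) would give a nonzero element of $\ker N(s)$ at a point of the circle. By the maximum principle, they are uniformly bounded at $s_0$. We show that $N(s_0)$ is then onto, hence invertible, which is a contradiction.

In case (i), apply Lemma~\ref{lem:low} to $w_k=(s_0-A_k)^{-1}f$ for any $f\in X$. In case (ii), take $g_0\in\cH$ and set
\[
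\ell_k=\big(\chi e^{-\ii\xi_k(\phi_k-\phi_k^\inn)}g_0,\,0\big),\qquad
\tilde w_k=(s_0+\ii\xi_k-A_k)^{-1}(s_0+\ii\xi_k-\cA_k)\ell_k .
\]
The vectors $(s_0+\ii\xi_k-\cA_k)\ell_k$ are bounded, because the term $\ii\xi_k$ cancels. So $\tilde w_k$ is bounded, and $\tilde w_k\rightharpoonup0$ by Lemma~\ref{lem:high}(i). The difference $w_k=\ell_k-\tilde w_k$ satisfies $(s_0+\ii\xi_k-\cA_k)w_k=0$ and $z_k^\inn=g_0+Kz_k^\out+o(1)$. Along a subsequence $z_k^\inn\to g$, and Lemma~\ref{lem:high}(ii) gives $N(s_0)g=g_0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:crit}]
(a) We claim that there are $\delta>0$ and $k_0$ such that $\|(s-A_k)w\|\ge\delta\|w\|$ for $\re s\ge\alpha$, $k\ge k_0$, and $w\in D(A_k)$. Otherwise, along a subsequence, there are unit vectors with $(\omega_k+\ii\xi_k-A_k)w_k\to0$ and $\omega_k\ge\alpha$. By Proposition~\ref{prop:wp}, $\omega_k$ is bounded, so we may assume that $\omega_k\to\omega\ge\alpha$. If $\xi_k$ has a bounded subsequence, Lemma~\ref{lem:low} gives an eigenvalue of $A$ with real part $\omega>\eig(\cS)$. If not, Lemma~\ref{lem:high}(iii) contradicts Lemma~\ref{lem:rho}(iii), since $\varrho(\omega)<1$. This proves the claim.

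Since $s-A_k$ has index zero, the resolvents exist and are bounded by $1/\delta$ on $\re s\ge\alpha$. By Proposition~\ref{prop:wp}, $\bigoplus_{k\ge k_0}(A_k-\alpha)$ generates a semigroup on the Hilbert space $\ell^2(X)$. Its resolvent is bounded on the right half-plane, so it is exponentially stable by the Gearhart--Pr\"uss theorem \cite[Thm V.1.11]{EngNag}. This proves (a).

For (b) and (c), part (a) gives $\limsup\eig(\cS_k)\le\omega^*(\cS)$, and Lemma~\ref{lem:pers}(i) gives $\liminf\eig(\cS_k)\ge\eig(\cS)$. It remains to exceed any given $\omega<\hf$. Some $h$ satisfies $\rho(KT_h(\omega))>1$. The spectral radius is continuous on compact operators, and $T_h(\omega_1)\to0$ as $\omega_1\to\infty$. Hence $KT_h(s_0)$ has an eigenvalue $e^{\ii\gamma}$, $\gamma\in\R$, for some real $s_0>\omega$. Adding $\gamma|\lambda|$ to $h$ multiplies $T_h$ by $e^{-\ii\gamma}$. So we may assume that $I-KT_h(s_0)$ is not invertible.

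(c) Here $T_h(s)=e^{-s\tau-\ii\theta}$ and $T_{h_k}(s)=e^{-s\tau-\ii\xi_k\tau_k}$, where $\tau_k$ is the travel time of $\cS_k$. By Kronecker's theorem, there are $\xi_k\ge k$ with $|e^{-\ii\xi_k\tau_k}-e^{-\ii\Pi_k\theta}|\le1/k$. Since $\Pi_k\theta\to\theta$, Lemma~\ref{lem:pers}(ii) applies.

(b) The function $\lfloor k/\lambda\rfloor/k$ takes finitely many values. Approximate its level sets in $[0,1]\times Y_\pm$ by finite unions of rectangles with dyadic first side. This gives an integer $N_k$ and a function $\kappa_k$ with the following properties. On each of $[0,1]\times Y_\pm$, it takes only values that $\lfloor k/\lambda\rfloor/k$ takes there. It is constant in $x$ between consecutive points $j/N_k$. It equals $\lfloor k/\lambda\rfloor/k$ outside a set of measure $1/k$. For large $k$, define $\cS_k$ by changing only the speed:
\[
\xi_k=2\pi kN_k,\qquad \frac1{\lambda_k}=\kappa_k+\frac{h}{\xi_k\lambda}.
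\]
Then $\cS_k\to\cS$, with the stated speed bounds.

Put $\beta_k=\xi_k\int_0^x\kappa_k$. We have $e^{\ii\beta_k}=1$ at all points $x=j/N_k$. Hence $e^{\ii\beta_k(x,y)}=e^{\ii\beta_k(x,\eta)}$ whenever $\kappa_k(x,y)=\kappa_k(x,\eta)$. Since $h_k/\lambda=\beta_k'+h/\lambda$, multiplication by $e^{\ii\beta_k}$ turns \eqref{eq:hf} for $h_k$ into \eqref{eq:hf} for $h$, with the same traces and with the kernel
\[
\sigma^\res(x,y,\eta)e^{\ii(\beta_k(x,y)-\beta_k(x,\eta))}.
\]
This kernel equals $\sigma^\res$ outside a set whose measure tends to zero, so it converges to $\sigma^\res$ in $L^2$. By Gronwall's inequality, $T_{h_k}(s)\to T_h(s)$. Lemma~\ref{lem:pers}(ii) now gives $\eig(\cS_k)>\omega$ for large $k$. Each $\cS_k$ is a limit of finite systems, so Lemma~\ref{lem:pers}(i) gives finite systems arbitrarily close to $\cS$ with $\eig>\omega$. Letting $\omega\uparrow\hf$ proves (b).

By (a) and (b), the stability property in the last assertion is equivalent to $\omega^*(\cS)<0$. This inequality implies that $\cS$ is exponentially stable, by (a) for the constant sequence, and that $\varrho(0)<1$. The converse is immediate from the definition of $\omega^*$.
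\end{IEEEproof}

\begin{remark}\label{rem:by}
We record two consequences. First, let $\alpha>\hf$. The proof of (a) for the constant sequence shows that $(s-A)^{-1}$ exists and is bounded on $\re s\ge\alpha$ outside a compact set. In particular, $A$ has finitely many eigenvalues in this half-plane. Second, $\omega^*$ is upper semicontinuous. Indeed, if $\cS_k\to\cS$ and $\omega^*(\cS_k)>\alpha>\omega^*(\cS)$, then (b) gives systems within $1/k$ of $\cS_k$ with $\eig>\alpha$, which contradicts (a).
\end{remark}

\section{Stabilization via ODE Controllers Designed on the Continuum}\label{sec:design}

In this section, $\cA$ and $A$ are the operators of an ensemble plant \eqref{eq:plant} with $U=0$, which satisfies Assumption~\ref{ass}. We fix $\omega>0$ and put $\Omega=\{\re s\ge-\omega\}$. A controller \eqref{eq:ctrl} is \emph{valid at rate $\omega$} if the closed loop satisfies $\omega^*<-\omega$. By Theorem~\ref{thm:crit}(a), the same controller then gives decay rate $\omega$, with a common overshoot, to all finite plants that are close enough to the ensemble plant, including in $B$ and $C$.

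\subsection{Prescribed Actuators and Sensors}

\begin{theorem}\label{thm:design}
Given bounded $B:\R^p\to\cH_-$ and $C:\cH_+\to\R^q$, an ODE controller that is valid at rate $\omega$ exists if and only if the following conditions hold.
\begin{enumerate}
\item[(C1)] For some real matrix $D_c$, the operator \eqref{eq:K} gives $\varrho(-\omega)<1$.
\item[(C2)] For all $s\in\Omega$ and $f\in E$, there are $z\in H^1([0,1];\cH)$ and $U\in\CC^p$ such that
\begin{equation}\label{eq:hautus}
(s-\cA)z=f,\qquad u(0)=Qv(0),\qquad v(1)=Ru(1)+BU .
\end{equation}
\item[(C3)] No eigenfunction of $A$ with eigenvalue in $\Omega$ satisfies $Cu(1)=0$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Suppose that a valid controller exists. Then (C1) holds, and $\Omega$ lies in the resolvent set of the closed loop. Solving the closed-loop resolvent equation with right-hand side $(f,0)$ gives (C2). An eigenfunction $z$ that violates (C3) would give the closed-loop eigenvector $(z,0)$.

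Conversely, assume (C1)--(C3). Replacing $R$ by $R+BD_cC$ affects neither (C2) nor (C3), so we may take $D_c=0$. By Remark~\ref{rem:by}, $A$ has finitely many eigenvalues in $\Omega$. Let $P$ be their Riesz projection, which is real, and let $A_1=A|_{\ran P}$ and $A_2=A|_{\ker P}$. The resolvent of $A_2$ is holomorphic near $\Omega$ and bounded on $\Omega$.

Put $\ell=\chi B$. A solution of \eqref{eq:hautus} satisfies $z-\ell U\in D(A)$ and $(s-A)(z-\ell U)=f-(s-\cA)\ell U$. Applying $P$ shows that $z_1=Pz$ satisfies
\[
(s-A_1)z_1=Pf+B_1U,\qquad B_1=P\cA\ell-A_1P\ell .
\]
If $f=0$, applying $I-P$ gives
\begin{equation}\label{eq:split}
z=z_1+(I-P)\ell U-(s-A_2)^{-1}(I-P)(s-\cA)\ell U .
\end{equation}
Hence $Cu(1)=C_1z_1+\Gamma(s)U$, where $C_1$ is the measurement restricted to $\ran P$ and $\Gamma$ is holomorphic near $\Omega$. Traces are bounded by the graph norm of $A$, by \eqref{eq:apriori}, so $\|\Gamma(s)\|\le c(1+|s|)^2$ on $\Omega$. By (C2), (C3), and the Hautus test, $(A_1,B_1,C_1)$ is controllable and observable.

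Fix $a>\omega$ and insert the filter $U=(s+a)^{-3}V$. Its cascade with $(A_1,B_1,C_1)$ passes both Hautus tests on $\Omega$. So there is a real, strictly proper, observer-based controller with input $\hat y=C_1z_1+\delta$ and output $V$, such that this finite-dimensional loop has no eigenvalue in $\Omega$. Let $W$ be the transfer function of the loop from $\delta$ to $V$. It is bounded on $\Omega$.

The map $s\mapsto1/(s+a)$ sends $\Omega\cup\{\infty\}$ onto a closed disc, and $(s+a)^{-3}\Gamma(s)$ vanishes at infinity and is real for real $s$. So there is a real matrix polynomial $\hat\Gamma$ in $1/(s+a)$, without constant term, such that
\[
\Delta=(s+a)^{-3}\Gamma-\hat\Gamma\quad\text{satisfies}\quad \sup_\Omega\|W\Delta\|<1 .
\]
Realize $\hat\Gamma$ with $-a$ as its only eigenvalue, and feed the observer with $\hat y=Cu(t,1)-\hat\Gamma V$. The three finite-dimensional blocks form a controller \eqref{eq:ctrl} with $D_c=0$.

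Consider a closed-loop eigenvector with eigenvalue $s\in\Omega$. It satisfies $\delta=\Delta(s)V$ and $V=W(s)\delta$, so $V=0$ and $\delta=0$. Hence $z_1$, $U$, and all controller states vanish, and $z=0$ by \eqref{eq:split}. So there is no such eigenvector. The controller leaves $\hf<-\omega$ unchanged, and by Remark~\ref{rem:by} a slightly larger half-plane contains finitely many eigenvalues. Thus $\omega^*<-\omega$.
\end{IEEEproof}

\begin{lemma}\label{lem:count}
Suppose that the eigenvalues of $A$ in $\Omega$ have geometric multiplicity at most $g$. Then (C2) and (C3) hold for a residual set of real pairs $(B,C)$ with $p=q=g$.
\end{lemma}

\begin{IEEEproof}
Only the countably many eigenvalues $s\in\Omega$ need to be considered. By Lemma~\ref{lem:low}, $E/\ran(s-A)$ has dimension at most $g$. The map that sends $b\in\cH_-$ to the class of $(s-\cA)\chi b$ is onto. Indeed, given $f$, solve $(s-\cA)z=f$ with $z(0)=0$; then $z-\chi b\in D(A)$ for $b=v(1)-Ru(1)$. Condition (C2) at $s$ says that the composition of this map with $B$ is onto.

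The map $z\mapsto u(1)$ is injective on $\ker(s-A)$, because $u(1)=0$ gives $z(1)=0$ and hence $z=0$. Condition (C3) at $s$ says that its composition with $C$ is injective.

Each condition thus follows from the nonvanishing of a suitable minor. This minor is a continuous polynomial in $B$ or $C$ that is nonzero at some complex point. It is therefore nonzero on an open dense set of real points.
\end{IEEEproof}

\subsection{One Input and One Output}

\begin{theorem}\label{thm:siso}
Fix $\lambda$, $Q$, and $R$. For a residual set of real $\sigma\in C([0,1];L^2(Y^2))$, there is a residual set of pairs $(B,C)$ with $p=q=1$ that admit a valid ODE controller at every rate $\omega$ for which the open-loop plant has $\varrho(-\omega)<1$. If $R=0$, this covers every $\omega>0$.
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{thm:design} and Lemma~\ref{lem:count}, the latter applied for $\omega=1,2,\dots$, it suffices to show that all eigenvalues are geometrically simple for a residual set of $\sigma$. Let $\mathcal G_j$ be the set of $\sigma$ for which this holds in $|s|\le j$. By Lemma~\ref{lem:low}, orthonormal sets of eigenvectors converge along subsequences to orthonormal sets of eigenvectors. So geometric multiplicities are upper semicontinuous, and $\mathcal G_j$ is open. We prove that it is dense.

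Any nonempty open set of kernels contains a ball on which a fixed circle $|s|=r>j$ is free of spectrum. On this ball, the total algebraic multiplicity inside the circle is constant. Choose a kernel that maximizes the number of distinct eigenvalues inside. Near it no eigenvalue splits. Each one is then the trace of $A$ on its spectral subspace divided by the dimension, so it depends analytically on $\sigma$. In this neighborhood, choose $\sigma$ that minimizes the sum of the geometric multiplicities. Each multiplicity is then constant near $\sigma$.

Suppose that one of these eigenvalues, $s$, is not geometrically simple. Choose $\psi\ne0$ orthogonal to $\ran(s-A)$, and an eigenfunction $\varphi\neq0$ with $\langle\varphi,\psi\rangle=0$. Perturb $\Sigma$ to $\Sigma+t\Theta$, with corresponding eigenvalue $s(t)$. Since the multiplicity is constant, Lemma~\ref{lem:low} gives eigenfunctions $\varphi_t\to\varphi$ along a sequence $t\to0$. Pairing their equation with $\psi$ gives
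\[
\langle\Theta\varphi_t,\psi\rangle=\frac{s(t)-s}{t}\langle\varphi_t,\psi\rangle\to0 .
\]
Thus $\langle\Theta\varphi,\psi\rangle=0$ for every $\Theta$. Take for $\Theta(x)$ continuous scalar multiples of rank-one operators. It follows that, for almost every $x$, either $\varphi(x)=0$ or $\psi(x)=0$. But $\varphi$ solves a linear ODE in $x$, so it vanishes nowhere. Hence $\psi=0$, a contradiction.
\end{IEEEproof}

\section{Stabilization of All Large-Scale Systems with the Optimal Number of Actuators}\label{sec:main}

\subsection{Statement of the Main Result}

Fix $L,\ul,\um>0$ and $\bar\lambda>\max\{\ul,\um\}$, and put $\bar\tau=1/\ul+1/\um$. Let $\cP$ be the class of all $n+m$ plants \eqref{eq:plant}, with arbitrary $n,m\ge1$, whose speeds are $L$-Lipschitz and which satisfy
\begin{subequations}\label{eq:class}
\begin{gather}
\ul\le\lambda_i\le\bar\lambda,\qquad \um\le\mu_j\le\bar\lambda,\\
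\|Q\|_2,\ \|R\|_2,\ \|\Sigma(x)\|_2\le L,\qquad \|\Sigma(x)-\Sigma(x_1)\|_2\le L|x-x_1| .
\end{gather}
\end{subequations}
The matrices $B$ and $C$ are part of the design.

\begin{theorem}\label{thm:main}
There is a constant $c_1=c_1(L,\ul,\um)$ such that the following holds for every $\omega>0$.
\begin{enumerate}
\item[(a)] There are $p\le c_1e^{2\omega\bar\tau}$, a constant $M$, and a finite list of ODE controllers \eqref{eq:ctrl} with $q=p$, with the following property. For every plant in $\cP$ there are $B,C$ of norm at most $M$, and a controller in the list, such that all closed-loop solutions satisfy
\begin{equation}\label{eq:decay}
\|(z(t),\zeta(t))\|\le Me^{-\omega t}\|(z(0),\zeta(0))\|,\qquad t\ge0 .
\end{equation}
With the same $B$, $C$, and controller, \eqref{eq:decay} persists under perturbations within $\cP$ of size at most $1/M$, measured in the supremum norm for the speeds and in the operator norm for $\Sigma(x),Q,R$.
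\item[(b)] Conversely, suppose that $p$ and $M$ have the following property. Every plant in $\cP$ admits $B\in\R^{m\times p}$ such that, for each initial state, some $U\in L^2_{\rm loc}([0,\infty);\R^p)$ gives $\|z(t)\|\le Me^{-\omega t}\|z(0)\|$ for all $t\ge0$. Then
\begin{equation}\label{eq:lower}
4p+1\ge\frac{L^4}{4e^4}\,e^{2\omega\bar\tau}.
\end{equation}
For this it suffices to test plants with $\Sigma=0$, constant speeds, $n=m$, and all entries of $Q$ and $R$ equal to $\pm L/n$.
\end{enumerate}
\end{theorem}

Thus the best decay rate that $p$ actuators can guarantee, uniformly in the size of the plant, is $\frac{\ln p}{2\bar\tau}+\mathcal O(1)$ as $p\to\infty$.

\subsection{Proof of Theorem~\ref{thm:main}(a)}

\begin{lemma}\label{lem:p}
There is $p\le c_1e^{2\omega\bar\tau}$ such that every ensemble plant with the bounds \eqref{eq:class} satisfies (C1)--(C3) for some $B,C$ with $q=p$. The operator $BD_cC$ in (C1) is the negative of a truncated singular value decomposition of $R$.
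\end{lemma}

\begin{IEEEproof}
Let $r=\lfloor L^4e^{2(L+\omega)\bar\tau}\rfloor$. Use $r$ inputs and outputs to cancel the $r$ leading terms of the singular value decomposition of $R$. The remainder $R_1=R+BD_cC$ has norm at most $L/\sqrt{r+1}$. If $T_\pm$ are the blocks of $T_h(-\omega)$, then $(KT_h(-\omega))^2=\diag(QT_-R_1T_+,R_1T_+QT_-)$. By Lemma~\ref{lem:rho}(i),
\[
\varrho(-\omega)^2\le L^2e^{(L+\omega)\bar\tau}/\sqrt{r+1}<1 .
\]

We next bound the geometric multiplicity of an eigenvalue $s\in\Omega$ of $A$. For $(f,b)\in E\times\cH_-$, let $Z(x)(f,b)=z(x)$, where
\[
\Lambda z'+sz=f,\qquad v(1)=b,\qquad u(0)=Qv(0).
\]
Integrating first $v$ and then $u$ gives $\|Z(x)\|\le c_0e^{\omega\bar\tau}$, with $c_0=c_0(L,\ul,\um)$. The operator $N:(f,b)\mapsto(\Sigma z,Ru(1))$ on $E\times\cH_-$ therefore satisfies
\[
\|N\|_2^2\le\int_0^1\|\Sigma(x)Z(x)\|_2^2\,dx+\|R\|_2^2\|Z(1)\|^2\le2L^2c_0^2e^{2\omega\bar\tau}.
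\]
The map $z\mapsto(\Sigma z,Ru(1))$ sends $\ker(s-A)$ injectively into $\ker(I-N)$, whose dimension is at most $\|N\|_2^2$. By Lemma~\ref{lem:count}, $g=\lfloor2L^2c_0^2e^{2\omega\bar\tau}\rfloor$ further inputs and outputs give (C2) and (C3). Take $p=r+g$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Take $p$ from Lemma~\ref{lem:p}. Enumerate the controllers \eqref{eq:ctrl} of all orders that have $q=p$ and rational entries. If (a) fails, then for each $k$ there is a plant in $\cP$ for which its conclusion fails with $M=k$ and the first $k$ controllers. By Proposition~\ref{prop:comp}, a subsequence of these plants has representations, with projections $\Pi_k$, that converge to an ensemble plant with the bounds \eqref{eq:class}. Choose $B,C,D_c$ for this limit by Lemma~\ref{lem:p}.

We first arrange that $B$ and $C$ can be approximated on the finite plants. Let $P_0$ be the orthogonal projection onto the closed subspace $\cH_0=\{f:\Pi_kf\to f\}$. This subspace consists of the limits of sequences $f_k\in\ran\Pi_k$. It is therefore invariant under conjugation and under multiplication by $\lambda(x,\cdot)$ and $1_{Y_\pm}$. It also contains the ranges of $\Sigma(x),Q,R$ and of their adjoints. So $\cH_0$ reduces the plant, which is pure transport with zero inflow on $\cH_0^\perp$.

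Replace $B,C$ by $P_0B,CP_0$. Condition (C1) is preserved, because the singular vectors of $R$ with nonzero singular values lie in $\cH_0$. Condition (C3) is preserved, because eigenfunctions take values in $\cH_0$. For (C2), apply $P_0$ to a solution of \eqref{eq:hautus}, and add the solution of $\Lambda z'+sz=(I-P_0)f$ with zero inflow. After this replacement, $B_k=\Pi_kB\to B$ and $C_k=C\Pi_k\to C$.

Theorem~\ref{thm:design} gives a controller with $\omega^*<-\omega$. By upper semicontinuity (Remark~\ref{rem:by}), we may take its entries rational. For large $k$, it is among the first $k$ controllers and $\|B_k\|,\|C_k\|\le k$. So a perturbation of the $k$th plant, of size at most $1/k$, violates \eqref{eq:decay} with $M=k$ under this controller and $B_k,C_k$. These perturbed closed loops converge to the limit closed loop in the sense of \eqref{eq:conv}. This contradicts Theorem~\ref{thm:crit}(a) with $\alpha=-\omega$.
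\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

We construct plants in which, for any $B$, some high frequency is almost resonant and almost unaffected by the input.

Suppose that \eqref{eq:lower} fails. Choose a power of two $k$ with $2p<k\le4p+1$, and put $\omega_1=\omega-1/\bar\tau$. Then
\begin{equation}\label{eq:gain}
L^2e^{\omega_1\bar\tau}>2e\sqrt k .
\end{equation}
Let $N$ be large and even, and let $n=m=kN$. Split the indices into $k$ blocks of size $N$, and let $b(i)$ be the block of $i$. In this proof $\langle f,g\rangle=\frac1n\sum f_ig_i$ is bilinear, $\mathbf 1=(1,\dots,1)$, $\sgn0=1$, and $o(1)$ refers to $N\to\infty$. With a Hadamard matrix $\mathsf H$ of order $k$, set
\[
\Sigma=0,\qquad Qv=L\langle\mathbf 1,v\rangle\mathbf 1,\qquad R_{ji}=\frac Ln\mathsf H_{b(j)b(i)} .
\]
Choose constant speeds with rationally independent travel times $1/\lambda_i\in(1/\ul-1/N,1/\ul)$ and $1/\mu_j\in(1/\um-1/N,1/\um)$. This plant lies in $\cP$. Let $B$ be its input matrix.

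\emph{Step 1: a sign pattern that the input hardly reaches.}
Let $V\subset\R^k$ consist of the vectors whose blockwise constant extension is orthogonal to $\ran B$. Its dimension $\nu$ is at least $k-p>k/2$. Every $\nu$-dimensional central section of $[-1,1]^k$ has volume at least $2^\nu$ \cite{Vaaler}. Every such section of the unit ball of $\ell^1$ has volume at most $2^\nu/\nu!$ \cite{MeyerPajor}. Let $\bar f$ maximize $\|O\bar f\|_{\ell^1}$ over $V\cap[-1,1]^k$, where $O=\mathsf H^T/\sqrt k$ is orthogonal. Comparing volumes gives
\[
\|O\bar f\|_{\ell^1}\ge(\nu!)^{1/\nu}\ge\nu/e\ge k/(2e).
\]
The vectors in $[-1,1]^n$ that are orthogonal to $\ran B$ and have block averages $\bar f$ form a nonempty polytope. Let $f$ be a vertex. At most $p+k$ of its coordinates lie in $(-1,1)$, so $\|f-\sgn f\|=o(1)$.

\emph{Step 2: choice of the frequency.}
On block $b$, the vector $R^Tf$ has the constant value $L(O\bar f)_b/\sqrt k$. The mean of its absolute values is thus at least $L/(2e\sqrt k)$. Put $\delta_i=e^{\pm\ii\gamma}\sgn(R^Tf)_i$, with each sign used on half of every block. By \eqref{eq:gain}, we can choose $\gamma\in\R$ such that
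\begin{equation}\label{eq:one}
Le^{\omega_1\bar\tau}\langle R^Tf,\delta\rangle=1 .
\end{equation}
By Kronecker's theorem, there is $s=-\omega_1+\ii\xi$ such that $D_+=\diag(e^{-s/\lambda_i})$ and $D_-=\diag(e^{-s/\mu_j})$ satisfy, in norm,
\begin{equation}\label{eq:ph}
D_+\mathbf 1=e^{\omega_1/\ul}\delta+o(1),\qquad D_-\mathbf 1=e^{\omega_1/\um}f+o(1).
\end{equation}

\emph{Step 3: contradiction.}
Take $u(0,\cdot)=0$ and $v^j(0,x)=\mu_je^{sx/\mu_j}$. The norm of this state is bounded independently of $N$ and $\xi$. The hypothesis, applied to its real and imaginary parts, gives a trajectory with $\|z(t)\|\le ce^{-\omega t}$. Along characteristics,
\[
\int_t^{t+1/\bar\lambda}\|v(t_1,1)\|^2dt_1\le\um^{-1}\|z(t+1/\bar\lambda)\|^2 .
\]
Since $\omega_1<\omega$, the Laplace transform $g$ of $v(\cdot,1)$ at $s$ exists and is bounded independently of $N$. The transform of $v(\cdot,0)$ is $D_-g+\mathbf 1$. Its mean $\beta$ is bounded, and by \eqref{eq:ph},
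\[
\beta=\langle D_-\mathbf 1,g\rangle+1=e^{\omega_1/\um}\langle f,g\rangle+1+o(1).
\]
The transform of $u(\cdot,1)$ is $L\beta D_+\mathbf 1$. Pairing the boundary condition at $x=1$ with $f$ removes the input, so \eqref{eq:one} and \eqref{eq:ph} give
\[
\langle f,g\rangle=L\beta\langle R^Tf,D_+\mathbf 1\rangle=e^{-\omega_1/\um}\beta+o(1).
\]
Hence $\beta=\beta+1+o(1)$, which is impossible for large $N$. \hfill$\blacksquare$

\section{An Example in Which Continuum Approximation Fails}\label{sec:ex}

Fix any $a>0$, put $\kappa=2e^{a(1+e)}$, and let $N$ be a large integer. With $y\in[0,1]$ and scalar $v$, consider
\begin{subequations}\label{eq:ex}
\begin{gather}
u_t+e^{-y}u_x=0,\qquad v_t-v_x=0,\\
u(t,0,y)=\cos(2\pi Ny)\,v(t,0),\qquad v(t,1)=\kappa\int_0^1u(t,1,y)\,dy .
\end{gather}
\end{subequations}
This is a plant of the class in \cite{HB1}, with analytic parameters, under a static boundary feedback.

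Its resolvent is obtained by integrating in $x$ and dividing by $1-\kappa I(s)$, where
\[
I(s)=\int_0^1\cos(2\pi Ny)e^{-s(1+e^y)}dy .
\]
For $s=-a+\ii\xi$, the phases in this integral are $\pm2\pi Ny-\xi e^y$. If $|\xi|\le N$, their first derivatives are monotone and exceed $N$ in modulus. If $|\xi|>N$, their second derivatives exceed $N$ in modulus. Van der Corput's lemma \cite[Sect.~VIII.1]{Stein} gives $|I(s)|\le c_aN^{-1/2}$ on this line, and hence on $\re s\ge-a$ by the Phragm\'en--Lindel\"of principle. Fix $N$ so that $|\kappa I|\le1/2$ there. By the Gearhart--Pr\"uss theorem, the continuum decays at least like $e^{-at}$.

On the other hand,
\[
\varrho(a)^2=\kappa\int_0^1|\cos(2\pi Ny)|e^{-a(1+e^y)}dy\ge4/\pi>1,
\]
so $\hf>a$. Sample \eqref{eq:ex} at $y=i/n$, as in \cite{HB1}. The travel times are $1,e^{1/n},\dots,e^{n/n}$. They are rationally independent because $e^{1/n}$ is transcendental. By Theorem~\ref{thm:crit}(c), for every sufficiently large $n$ the sampled system has an eigenvalue with real part greater than $a$.

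\section{Conclusions and Discussion}\label{sec:conc}

A design made on a continuum transfers uniformly to all nearby finite systems exactly when the continuum closed loop is exponentially stable and $\varrho(0)<1$. Under Hilbert--Schmidt bounds on the couplings, both requirements can be met at any decay rate by an ODE controller whose size does not depend on the number of equations. The number of inputs is governed by the decay rate, with exact order $e^{2\omega\bar\tau}$.

The results have the following limits. An input is a scalar signal distributed over the channels with fixed weights, and an output is a weighted average. These weights depend on the plant and may involve every channel. The bound on $p$ is explicit, but the controller order and the overshoot come from compactness and are not. The upper and lower bounds on $p$ match in $\omega$, but not in $L$. Finally, canceling a strong reflection through $D_c$ tolerates errors in the speeds and couplings, but it need not tolerate input delays \cite{LRW}. No such cancellation is used in Theorem~\ref{thm:siso}. Explicit bounds on the controller order and extensions to nonlinear systems remain open.

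\appendices
\section{Technical Propositions}

\begin{proposition}\label{prop:wp}
Under Assumption~\ref{ass}, $A$ generates a strongly continuous semigroup with $\|e^{tA}\|\le M_0e^{\omega_0t}$. The constants depend only on the speed bounds and on upper bounds for the operator norms of $\Sigma(x),K,F,G,J$.
\end{proposition}

\begin{IEEEproof}
Give $E$ the equivalent inner product $\langle\cdot,\cdot\rangle_\gamma$ with weight $e^{\gamma(1-\chi)}/|\lambda|$. Integration by parts gives
\begin{equation}\label{eq:energy}
2\re\langle-\Lambda z',z\rangle_\gamma=\|z^\inn\|^2-e^\gamma\|z^\out\|^2+\gamma\iint e^{\gamma(1-\chi)}|z|^2 .
\end{equation}
If $e^\gamma\ge2\|K\|^2+1$ and \eqref{eq:bc} holds, the right-hand side is at most $-\|z^\out\|^2+c\|w\|^2$. The negative term absorbs the contribution of $G$ by Young's inequality. So $A-\omega_0$ is dissipative for some $\omega_0$.

For real $s\ge1$, let $z$ solve $\Lambda z'+sz=f$ with $z^\inn=g$. Treat $f$ and $g$ separately, using \eqref{eq:energy} with $\gamma=0$ and the formula $z^\out=e^{-s\tau}g$ for $f=0$. This gives $\|z\|+\|z^\out\|\le cs^{-1/2}(\|f\|+\|g\|)$. All other terms in \eqref{eq:sys} are bounded functions of $(w,z^\out)$, so a Neumann series shows that $s-A$ is onto for large $s$. The Lumer--Phillips theorem in Hilbert space \cite[Cor.~II.3.20]{EngNag} completes the proof.
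\end{IEEEproof}

\begin{proposition}\label{prop:comp}
Every sequence of plants in $\cP$ has a subsequence with finite representations on $Y_+=Y_-=[0,1]$ that converge, in the sense of \eqref{eq:conv}, to an ensemble plant with the bounds \eqref{eq:class}. For almost every $y$, the speeds converge uniformly in $x$.
\end{proposition}

\begin{IEEEproof}
Rescale the channels of the $k$th plant so that its channel space is Euclidean. Consider the singular value decompositions of $Q_k$, $R_k$, and $\Sigma_k(x)$ for rational $x$. The $j$th singular value of each is at most $L/\sqrt j$. List all left and right singular vectors as $e_{k,1},e_{k,2},\dots\in\R^{n_k+m_k}$, in an order independent of $k$, using the zero vector for missing terms. Give channel $i$ the weight
\[
\pi_{k,i}=c_{k,\pm}\Big(\frac1{n_k+m_k}+\sum_{l\ge1}2^{-l}e_{k,l}(i)^2\Big),
\]
where $c_{k,\pm}\ge1/2$ makes the weights of each direction of transport sum to one.

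Label channel $i$ by its speed function and by the numbers $e_{k,l}(i)/\sqrt{\pi_{k,i}}$, $l\ge1$. These numbers are bounded by $2^{(l+1)/2}$. By the Arzel\`a--Ascoli and Tychonoff theorems, all labels lie in one compact metric space. For each direction, the laws of the labels under the weights thus converge weakly along a subsequence. By Skorokhod's representation theorem \cite[Sect.~8.5]{Bogachev}, they are the laws of measurable functions on $[0,1]$ that converge almost everywhere.

Split the level sets of the $k$th function into cells $Y_{k,i}$ of measure $\pi_{k,i}$, one for each channel with that label. Represent the $k$th plant through the isometry that sends the $i$th basis vector to $1_{Y_{k,i}}/\sqrt{\pi_{k,i}}$. The speeds then converge as claimed. For each $l$, the image of $e_{k,l}$ converges in $\cH$ by bounded convergence.

Along a further subsequence, all singular values converge. The tails of the decompositions are uniformly small in operator norm. So $Q_k$, $R_k$, and $\Sigma_k(x)$ for rational $x$ converge in operator norm. The Lipschitz bound extends the convergence of $\Sigma_k$ to all $x$, uniformly. The bounds \eqref{eq:class} pass to the limit by lower semicontinuity of $\|\cdot\|_2$.
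\end{IEEEproof}

\end{document}
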